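\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{parskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{q*}{Question}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hof}{\operatorname{Hofer}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The autonomous metric after stabilization]{On the autonomous metric on
groups of Hamiltonian diffeomorphisms after stabilization by a torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

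\begin{abstract}
Let $N$ be a torus with a constant symplectic form that is not proportional to
a rational one. We prove that, for every symplectic manifold $M$ and every
compactly supported Hamiltonian diffeomorphism $f$ of $M$, the diffeomorphism
$f\times\Id$ of $M\times N$ is a product of three autonomous Hamiltonian
diffeomorphisms. For an arbitrary torus, the 2-torus included, we bound the
autonomous norms of all powers of $f\times \Id$ by an affine function of the
Hofer norm of $f$. Hence a homogeneous quasi-morphism on $\Ham(M\times N)$ that
vanishes on autonomous diffeomorphisms vanishes on the whole of $\Ham(M)$.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

\subsection{The main result}

Let $(M,\omega)$ be a connected symplectic manifold without boundary, and let
$\Ham(M)$ be its group of compactly supported Hamiltonian diffeomorphisms.
A function $H$ defines a vector field by $\iota_{X_H}\omega=-dH$. An element of
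$\Ham(M)$ is \emph{autonomous} if it is the time-one map of the flow of a
compactly supported function that does not depend on time. By Banyaga's theorem
\cite{Ba} such elements generate $\Ham(M)$. The least number of them needed to
write $f$ is the \emph{autonomous norm} $\|f\|_{\Aut}$. It is invariant under
conjugation and defines a bi-invariant metric.

Brandenbursky and K\k{e}dra \cite{BK1} showed that for the 2-disc this metric
contains bi-Lipschitz copies of $\Z^k$ for all $k$, and they asked whether it is
unbounded on other symplectic manifolds. The obvious way to carry their examples
to higher dimensions is the \emph{stabilization} homomorphism
$$
\Ham(M)\to\Ham(M\times N),\qquad f\mapsto f\times\Id,
$$
where $N$ is closed. We show that, when $N$ is a torus, stabilization
collapses the autonomous geometry.

By a \emph{torus} we mean $N=\R^{2d}/\Z^{2d}$, $d\geq 1$, with a constant
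symplectic form. We call it \emph{irrational} if the form is not a real multiple
of a form with rational coefficients. The product of two 2-tori of areas $1$ and
$\sqrt2$ is an example.

\begin{mainthm}\label{T:main}
Let $N$ be an irrational torus. For every connected symplectic manifold $M$,
closed or open, and every $f\in\Ham(M)$, the diffeomorphism $f\times\Id$ of
$M\times N$ is a product of three autonomous Hamiltonian diffeomorphisms.
\end{mainthm}

For other tori our estimate involves the Hofer norm
$\|f\|_{\Hof}=\inf\int_0^1\osc H_t\,dt$, where the infimum is over the
Hamiltonians generating $f$. Put
$$
\eps_N:=\inf\bigl\{|d\theta(X_\sigma)|\ :\ \theta,\sigma\colon N\to\R/\Z
\text{ are homomorphisms and } d\theta(X_\sigma)\neq0\bigr\}.
$$
For the 2-torus of area $A$ we have $\eps_N=1/A$.

\begin{mainthm}\label{T:powers}
Let $N$ be any torus and let $f\in\Ham(M)$. Then
$$
\|f\times\Id\|_{\Aut}\leq 3+4\eps_N\|f\|_{\Hof}
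$$
and
$$
\sup_{k\in\Z}\|f^k\times\Id\|_{\Aut}\leq 15+20\eps_N\|f\|_{\Hof}.
$$
In particular, every cyclic subgroup of $\Ham(M)$ is bounded in the autonomous
metric of $\Ham(M\times N)$.
\end{mainthm}

\subsection{Remarks}
\hfill
\begin{enumerate}
\item
The autonomous metric is unbounded on the disc and on every closed oriented
surface \cite{GG,BK1,Br,BKS}; see also \cite{BM}. These results are proved with
quasi-morphisms that vanish on autonomous diffeomorphisms, so they produce
undistorted cyclic subgroups. By Theorem~\ref{T:powers}, all these subgroups,
and also the groups $\Z^k$ of \cite{BK1}, become bounded in dimension four after
multiplication by a 2-torus. By Theorem~\ref{T:main}, the entire group of a
surface lies in a ball of radius three in dimension six.

\item
The closest earlier upper bound is that of \cite{BK2}: every element of
$\Ham(\R^{2n})$ is a product of three autonomous diffeomorphisms. Its proof uses
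the displacement technique of Burago, Ivanov and Polterovich \cite{BIP} and
needs arbitrarily many disjoint copies of the support. This is impossible in
finite volume. In Theorem~\ref{T:main} the manifold may be closed and $f$ may
have full support. Nor is $f$ assumed to be close to the identity, as it is in
Edtmair's bound on commutator length \cite{Ed}.

\item
Polterovich and Shelukhin \cite{PS1} found diffeomorphisms of the form
$f\times\Id$ on $\Sigma\times N$ that are arbitrarily far, in Hofer's metric,
from all autonomous ones. Here $\Sigma$ is a closed surface of genus at least four
and $N$ is any closed symplectically aspherical manifold, for instance a torus.
So the number three in Theorem~\ref{T:main} cannot be replaced by one, even up to
a bounded Hofer error. They also asked about the Hofer distance to products of
two autonomous diffeomorphisms. For products of three, and irrational $N$,
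Theorem~\ref{T:main} shows that this distance is zero on all stabilized maps.
For recent results on the sphere see \cite{PS2}.

\item
If time-one maps of arbitrary symplectic vector fields are allowed, then two
factors suffice for every torus and every $f$
(Proposition~\ref{P:two}).

\item
The method needs only a continuous symmetry, and not a product structure. A
statement of this kind is proved in Section~\ref{S:symmetry}.

\item
We do not settle the question of \cite{BK1} for closed manifolds. The theorems
bound the image of $\Ham(M)$, and they do not decide whether the whole group
$\Ham(M\times N)$ is bounded.
\end{enumerate}

\subsection{Comments on the proof of Theorem \ref{T:main}}

It is classical that a time-dependent Hamiltonian $G$ becomes autonomous on an
extended phase space, where time and energy are conjugate variables. We take as
time and energy two circle valued linear functions $\theta,\sigma$ on $N$, with
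$d\theta(X_\sigma)=\eps\neq0$, and consider
$$
S=\sigma+\eps\, G_\theta\colon M\times N\to\R/\Z .
$$
The flow of $S$ runs through the isotopy generated by $G$ at speed $\eps$. This
construction has two defects. The resulting diffeomorphism of $M$ depends on the
initial value of $\theta$, and the flow is not Hamiltonian.

The first defect is removed in Section~\ref{S:suspension}. We use a second
function $S'$, which runs through the inverse isotopy half a period later. The
dependence on $\theta$ then cancels exactly, and $f\times\Id$ is the quotient of
the two flows at time $1/(2\eps)$.

The second defect is removed in Section~\ref{S:proofs}. If two circle valued
functions are uniformly closer than $1/2$, then they have disjoint level sets,
and we concentrate the two fluxes near these sets. The quotient of the two flows,
at any time, is then a product of three autonomous Hamiltonian diffeomorphisms.
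The use of chains of disjoint homologous hypersurfaces is modelled on Kakimizu's
argument for Seifert surfaces \cite{Ka}.

Finally, $S-S'$ is of size $|\eps|\max|G|$, and on an irrational torus $\eps$ can
be chosen as small as we like after $f$ is given. The use of irrational tori as a
source of exceptional Hamiltonian flows goes back to Zehnder~\cite{Ze}.

\section{The suspension construction}\label{S:suspension}

A smooth circle valued function $S$ on a symplectic manifold has a closed
differential $dS$. It therefore defines a symplectic vector field $X_S$, whose
flow we denote by $\phi_S^t$. In this section we fix a torus $N$ and
homomorphisms $\theta,\sigma\colon N\to\R/\Z$ with
$$
\eps:=d\theta(X_\sigma)\neq0 .
$$
The vector fields $X_\theta$ and $X_\sigma$ are constant, and
$d\theta(X_\theta)=0$. Points of $M\times N$ are written $(x,y)$, and we
abbreviate $\theta(y)$ to $\theta$.

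A Hamiltonian on $M$ is \emph{normalized} if it has zero mean at each time when
$M$ is closed, and if it is supported in a fixed compact set when $M$ is open.
All paths in $\Ham(M)$ below are generated by smooth normalized Hamiltonians,
and a path determines its normalized Hamiltonian. If the paths $u$ and $v$ are
generated by $U$ and $V$, then
\begin{equation}\label{eq:product}
uv \text{ is generated by } U+V\circ u^{-1},\qquad
u^{-1}\text{ is generated by } -U\circ u .
\end{equation}

Let $u\colon\R/\Z\to\Ham(M)$ be a loop, not necessarily based at the identity,
generated by $U$. Define a diffeomorphism of $M\times N$ by
$$
\widehat u(x,y):=\Bigl(u_\theta(x),\ y+U_\theta\bigl(u_\theta(x)\bigr)X_\theta\Bigr).
$$

\begin{lem}\label{L:hom}
We have $\widehat{uv}=\widehat u\,\widehat v$. If $u$ is the constant loop at
$f$, then $\widehat u=f\times\Id$.
\end{lem}

\begin{proof}
Translation by a multiple of $X_\theta$ preserves $\theta$. Hence
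$$
\widehat u\,\widehat v(x,y)=\Bigl(u_\theta v_\theta x,\
y+\bigl(U_\theta(u_\theta v_\theta x)+V_\theta(v_\theta x)\bigr)X_\theta\Bigr),
$$
which equals $\widehat{uv}(x,y)$ by \eqref{eq:product}. A constant loop has $U=0$.
\end{proof}

Now let $G_\theta$, $\theta\in\R$, be a 1-periodic normalized Hamiltonian on $M$,
and let $g_\theta$ be its flow, with $g_0=\Id$. Then
$g_{\theta+1}=g_\theta g_1$. So for each $a\in\R$ the path
$\theta\mapsto g_\theta g_{\theta-a}^{-1}$ is a loop. Put
$$
S_G(x,y):=\sigma(y)+\eps\,G_{\theta}(x)\in\R/\Z .
$$

\begin{lem}\label{L:flow}
Let $a\in\R$ and $u_\theta:=g_\theta g_{\theta-a}^{-1}$. Then
$\phi_{S_G}^{a/\eps}\circ\phi_\sigma^{-a/\eps}=\widehat u$.
\end{lem}

\begin{proof}
We have
$$
X_{S_G}=\eps X_{G_\theta}+X_\sigma+\eps\,(\partial_\theta G)\,X_\theta ,
$$
where the first term is tangent to $M$ and the others are tangent to $N$. Along a
trajectory $(x(t),y(t))$ we get $\dot\theta=\eps$, and so
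$x(t)=g_{\theta+\eps t}\,g_\theta^{-1}(x)$, where $\theta$ denotes the initial
value. The derivative of $G_{\theta+\eps t}(x(t))$ is $\eps\,\partial_\theta G$.
Therefore
$$
y(t)=y+tX_\sigma+\bigl(G_{\theta+\eps t}(x(t))-G_\theta(x)\bigr)X_\theta .
$$
Apply this, with $t=a/\eps$, to the point
$\phi_\sigma^{-t}(x,y)=(x,y-tX_\sigma)$, whose time coordinate is $\theta-a$. The
result is
$$
\Bigl(u_\theta(x),\ y+\bigl(G_\theta(u_\theta x)-G_{\theta-a}(x)\bigr)X_\theta\Bigr).
$$
By \eqref{eq:product} the loop $u$ is generated by
$G_\theta-G_{\theta-a}\circ u_\theta^{-1}$, so this point is $\widehat u(x,y)$.
\end{proof}

Let $f\in\Ham(M)$. Choose a normalized Hamiltonian $G_s$, $s\in[0,\frac12]$,
vanishing for $s$ near $0$ and $\frac12$, whose flow $\alpha_s$ joins
$\alpha_0=\Id$ to $\alpha_{1/2}=f$. Define two 1-periodic Hamiltonians $G$ and
$G'$ by setting, for $s\in[0,\frac12]$,
$$
G_{s+1/2}:=0,\qquad G'_s:=0,\qquad G'_{s+1/2}:=-G_s\circ\alpha_s .
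$$
Their flows $g$ and $g'$ satisfy $g_{\theta+1}=g_\theta f$ and
$g'_{\theta+1}=g'_\theta f^{-1}$. For $s\in[0,\frac12]$ they take the following
values.
\begin{equation}\label{eq:table}
\begin{array}{c|cccc}
\theta & s-\frac12 & s & s+\frac12 & s+1\\[2pt] \hline
g_\theta & \Id & \alpha_s & f & \alpha_s f\\[2pt]
g'_\theta & \alpha_s^{-1}f & \Id & \alpha_s^{-1} & f^{-1}
\end{array}
\end{equation}
At each time at least one of $G$ and $G'$ vanishes. Hence
\begin{equation}\label{eq:size}
\max|G|=\max|G'|=\max|G-G'| .
\end{equation}

\begin{prop}\label{P:two}
For $t=1/(2\eps)$ we have
$$
f\times\Id=\phi_{S_G}^{t}\circ\phi_{S_{G'}}^{-t}.
$$
\end{prop}

\begin{proof}
Let $u_\theta=g_\theta g_{\theta-1/2}^{-1}$ and
$u'_\theta=g'_\theta (g'_{\theta-1/2})^{-1}$. By Lemmas~\ref{L:flow} and
\ref{L:hom}, the right hand side is the diffeomorphism associated with the loop
$u(u')^{-1}$. For $s\in[0,\frac12]$, the table \eqref{eq:table} gives
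$$
u_s=\alpha_s,\quad u'_s=f^{-1}\alpha_s,\qquad
u_{s+1/2}=f\alpha_s^{-1},\quad u'_{s+1/2}=\alpha_s^{-1}.
$$
Thus $u(u')^{-1}$ is the constant loop at $f$.
\end{proof}

\section{Proofs}\label{S:proofs}

\subsection{Flows of nearby circle valued functions}

The bound in the next proposition does not depend on $t$. This is what allows us
to use arbitrarily small $\eps$ in Theorem~\ref{T:main} and arbitrarily large
powers in Theorem~\ref{T:powers}.

\begin{prop}\label{P:compare}
Let $X$ be a symplectic manifold and let $S,S'\colon X\to\R/\Z$ be smooth.
Suppose that $S=S'+D$, where $D$ is a smooth real valued function with
$\max|D|<n/2$ for some integer $n\geq1$. Assume one of the following:
\begin{enumerate}
\item $X$ is closed;
\item $X=M\times N$, and there is a compact set $C\subset M$ such that $S'=\sigma$
and $D=0$ outside $C\times N$.
\end{enumerate}
Then, for every $t\in\R$, the diffeomorphism $\phi_S^t\circ\phi_{S'}^{-t}$ is a
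product of $n+2$ autonomous Hamiltonian diffeomorphisms.
\end{prop}

\begin{proof}
For $0\le j\le n$ put $S_j:=S'+\frac jn D$. Choose $\delta>0$ with
$\frac1n\max|D|+2\delta<\frac12$. Let $b_j$ be a smooth function on $\R/\Z$ with
integral one, supported within distance $\delta$ of the point $j/2$. Since
$1-b_j$ has integral zero, it is the derivative of a function
$\chi_j\colon\R/\Z\to\R$. Define closed 1-forms
$$
\beta_j:=b_j(S_j)\,dS_j,\qquad\text{so that}\qquad dS_j=d(\chi_j\circ S_j)+\beta_j .
$$
Let $A_j$ be the time-$t$ map of the Hamiltonian $\chi_j\circ S_j$. Let $B_j$ be
the time-$t$ map of the symplectic vector field $b_j(S_j)X_{S_j}$ dual to
$\beta_j$. Both vector fields are multiples of $X_{S_j}$ by functions of the
conserved quantity $S_j$. Hence they commute, and $\phi_{S_j}^t=A_jB_j$.

The supports of $\beta_j$ and $\beta_{j-1}$ are disjoint. Indeed, at a common
point the distance between $S_j$ and $S_{j-1}$ in $\R/\Z$ would be at least
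$\frac12-2\delta$, whereas it is at most $\frac1n\max|D|$. Moreover,
$$
\beta_j-\beta_{j-1}=dK_j,\qquad
K_j:=\tfrac1nD-\chi_j\circ S_j+\chi_{j-1}\circ S_{j-1}.
$$
It follows that $B_jB_{j-1}^{-1}$ is the time-$t$ map of the real valued function
$K_j$. Therefore
\begin{equation}\label{eq:factors}
\phi_S^t\circ\phi_{S'}^{-t}
=A_n\,(B_nB_{n-1}^{-1})\cdots(B_1B_0^{-1})\,A_0^{-1}
\end{equation}
is a product of the time-one maps of the $n+2$ functions
\begin{equation}\label{eq:functions}
t\chi_n\circ S_n,\quad tK_n,\ \ldots,\ tK_1,\quad -t\chi_0\circ S_0 .
\end{equation}
This proves the first case.

In the second case it remains to make these functions compactly supported.
Outside $C\times N$ they are functions of $\sigma$ alone, and their sum is zero.
Their flows fix the $M$-coordinate there. So the flows are complete, and they
preserve $C\times N$ and its complement. Let $\kappa$ be a compactly supported
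function on $M$ that equals one near $C$, and multiply each function in
\eqref{eq:functions} by $\kappa(x)$.

The new flows agree with the old ones on $C\times N$, and hence they also
preserve the complement. On the complement the new functions have the form
$\kappa(x)k_i(\sigma)$. They Poisson commute and their sum is zero, so the product
of their time-one maps is the identity there. The left hand side of
\eqref{eq:factors} is also the identity there. Thus \eqref{eq:factors} remains
true with the new factors.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}

\begin{lem}\label{L:dense}
If $N$ is irrational, then there is a homomorphism $\sigma\colon N\to\R/\Z$ such
that the numbers $d\theta(X_\sigma)$, with $\theta$ ranging over all homomorphisms
$N\to\R/\Z$, form a dense subgroup of $\R$. In particular $\eps_N=0$.
\end{lem}

\begin{proof}
The subgroup in question is generated by the coordinates of $X_\sigma$. Suppose
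that it is never dense. Then every $X_\sigma$ is a real multiple of a rational
vector. For the coordinate functions $\sigma_1,\ldots,\sigma_{2d}$ write
$X_{\sigma_i}=\lambda_ir_i$, with $r_i$ rational. Since the form is nondegenerate,
the $r_i$ are a basis of $\mathbf Q^{2d}$ and $\lambda_i\neq0$. The vector
$X_{\sigma_1+\cdots+\sigma_{2d}}=\sum\lambda_ir_i$ is also a multiple of a
rational vector, so all the ratios $\lambda_i/\lambda_1$ are rational. Hence the
inverse of the matrix of the symplectic form is a multiple of a rational matrix.
The same is then true of the matrix itself, which contradicts irrationality.
\end{proof}

Let $f\in\Ham(M)$, and choose $G$ and $G'$ as in Section~\ref{S:suspension}. They
do not depend on $\theta$ and $\sigma$. By Lemma~\ref{L:dense} we can now choose
$\theta$ and $\sigma$ with $0<|\eps|\max|G|<\frac12$ (if $G=0$ there is nothing to
prove). We have $S_G=S_{G'}+\eps(G-G')$, and the last term is less than $\frac12$
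in absolute value by \eqref{eq:size}. Propositions~\ref{P:two} and
\ref{P:compare}, the latter with $n=1$, show that $f\times\Id$ is a product of
three autonomous diffeomorphisms.
\qed

\subsection{Proof of Theorem \ref{T:powers}}

We first choose the isotopy economically.

\begin{lem}\label{L:reparam}
If $L>2\|f\|_{\Hof}$, then $G$ can be chosen in Section~\ref{S:suspension} so that
$\max|G|<L$.
\end{lem}

\begin{proof}
Pick $\ell$ with $\|f\|_{\Hof}<\ell<L/2$, and a normalized Hamiltonian $H_t$
generating $f$ with $\int_0^1\osc H_t\,dt<\ell$. A normalized function vanishes
somewhere, so $\max|H_t|\leq\osc H_t$. Hence there is a smooth function $\mu$ on
$[0,1]$ with $\mu(t)>\max|H_t|$ and $\int_0^1\mu=\ell$.

Let $\lambda\colon[0,\frac12]\to[0,\ell]$ be smooth, nondecreasing, onto and
constant near the endpoints, with $\lambda'<L$. Define $\tau$ by
$\int_0^{\tau(s)}\mu=\lambda(s)$, and put $G_s:=\tau'(s)H_{\tau(s)}$. This
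Hamiltonian generates $f$ in time $\frac12$, and
$|G_s|\leq\tau'(s)\mu(\tau(s))=\lambda'(s)<L$.
\end{proof}

Put $n:=\lfloor4\eps_N\|f\|_{\Hof}\rfloor+1$ and $m:=n+2$. Choose $\theta$ and
$\sigma$ with $\eps\neq0$ and $4|\eps|\,\|f\|_{\Hof}<n$. By Lemma~\ref{L:reparam}
we may assume that $|\eps|\max|G|<n/2$. By \eqref{eq:size},
Proposition~\ref{P:compare} applies to any two of the functions $S_G$, $S_{G'}$
and $\sigma$. Together with Proposition~\ref{P:two}, this gives
\begin{equation}\label{eq:first}
\|f\times\Id\|_{\Aut}\leq m\leq3+4\eps_N\|f\|_{\Hof},
\end{equation}
which is the first inequality.

For the second, fix $k\in\Z$ and write $F:=f^k$. Consider the three loops
$$
p_\theta:=g_\theta\,g_{\theta-k}^{-1},\qquad
q_\theta:=g'_\theta\,(g'_{\theta+k})^{-1},\qquad
w_\theta:=g'_\theta\,(g'_{\theta+1/2})^{-1}.
$$
By Lemma~\ref{L:flow} and Proposition~\ref{P:compare}, each of $\widehat p$,
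$\widehat q$ and $\widehat w$ lies in $\Ham(M\times N)$ and has autonomous norm at
most $m$.

We have $p_\theta=g_\theta Fg_\theta^{-1}$ and
$q_\theta=g'_\theta F(g'_\theta)^{-1}$. So for $s\in[0,\frac12]$ the table
\eqref{eq:table} gives the following values.
$$
\begin{array}{c|ccc}
\theta & p_\theta & q_\theta & w_\theta\\[2pt] \hline
s & \alpha_sF\alpha_s^{-1} & F & \alpha_s\\[2pt]
s+\frac12 & F & \alpha_s^{-1}F\alpha_s & \alpha_s^{-1}f
\end{array}
$$
Since $f$ commutes with $F$, both rows satisfy
$$
wFw^{-1}=pF^{-1}q ,
$$
where $F$ is regarded as a constant loop. Consequently
$$
F^2=(FwFw^{-1})(wF^{-1}w^{-1}F)=(FpF^{-1})\cdot q\cdot w\cdot(F^{-1}w^{-1}F).
$$
Apply Lemma~\ref{L:hom} to this identity. The autonomous norm is invariant under
conjugation and inversion, so $\|f^{2k}\times\Id\|_{\Aut}\leq4m$. By
\eqref{eq:first} we also get $\|f^{2k+1}\times\Id\|_{\Aut}\leq5m$. Since $m$ does
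not depend on $k$, the theorem follows.
\qed

\section{A relation between $Q(\Ham(M\times N))$ and $Q(\Ham(M))$}\label{S:qm}

A real valued function $\psi$ on a group $\Gamma$ is a \emph{homogeneous
quasi-morphism} if $\psi(g^k)=k\psi(g)$ for all $g\in\Gamma$ and $k\in\Z$, and if
its defect $D_\psi:=\sup|\psi(gh)-\psi(g)-\psi(h)|$ is finite. Such functions form
a vector space $Q(\Gamma)$. Stabilization induces a restriction map
$Q(\Ham(M\times N))\to Q(\Ham(M))$.

\begin{thm}\label{T:qm}
Let $N$ be any torus. If $\psi\in Q(\Ham(M\times N))$ vanishes on all autonomous
diffeomorphisms, then $\psi(f\times\Id)=0$ for every $f\in\Ham(M)$. Equivalently,
the restriction to $\Ham(M)$ of a homogeneous quasi-morphism on
$\Ham(M\times N)$ is determined by the values of that quasi-morphism on the
autonomous diffeomorphisms of $M\times N$.
\end{thm}

\begin{proof}
Under the hypothesis we have $|\psi(h)|\leq D_\psi\|h\|_{\Aut}$ for all $h$.
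Theorem~\ref{T:powers} gives
$$
k\,|\psi(f\times\Id)|=|\psi(f^k\times\Id)|\leq
D_\psi\bigl(15+20\eps_N\|f\|_{\Hof}\bigr)
$$
for all $k\geq1$, so $\psi(f\times\Id)=0$. For the second formulation, apply the
first to the difference of two quasi-morphisms.
\end{proof}

No continuity of $\psi$ is assumed here. The analogous statement without
stabilization is false: for the disc, the homogeneous quasi-morphisms vanishing
on autonomous diffeomorphisms form an infinite dimensional space \cite{BK1}.
Theorem~\ref{T:qm} shows that no nonzero element of this space extends to
$\Ham(\mathbf D^2\times\mathbf T^2)$ with the same vanishing property. The same
holds for the quasi-morphisms of \cite{Br,BKS,BM}.

\section{Diffeomorphisms with a symmetry and other comments}\label{S:symmetry}

\subsection{A criterion without a product structure}

\begin{thm}\label{T:symmetry}
Let $X$ be a closed symplectic manifold, and let
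$\theta,\sigma\colon X\to\R/\Z$ be smooth functions such that
$d\theta(X_\sigma)=\eps$ is a nonzero constant. Let $H_t$, $t\in[0,1]$, be a
Hamiltonian with
$$
dH_t(X_\sigma)=0,\qquad |d\theta(X_{H_t})|\leq\tfrac1{100},\qquad
|\eps H_t|\leq\tfrac1{100}.
$$
Then its time-one map $F$ is a product of three autonomous Hamiltonian
diffeomorphisms.
\end{thm}

\begin{proof}
We work on the cover $\widetilde X$ obtained by pulling back $\R\to\R/\Z$ along
$\theta$, and we keep the same names for lifted functions and flows. On
$\widetilde X$ the function $\theta$ is real valued and proper. Let $T$ be the deck
transformation with $\theta\circ T=\theta+1$, and let
$R:=\phi_\sigma^{1/(2\eps)}$. Then $\theta\circ R=\theta+\frac12$, and the maps
$F$, $R$ and $T$ commute.

Choose $\rho\colon\R\to[0,1]$ with $\rho=0$ on $(-\infty,-0.05]$, $\rho=1$ on
$[0.05,\infty)$ and $|\rho'|\leq20$. Let $\Psi$ be the time-one map of
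$\rho(\theta)H_t$. Along this flow
$$
\dot\theta=\rho(\theta)\,d\theta(X_{H_t}),\qquad
\dot\sigma=-\eps H_t\,\rho'(\theta).
$$
Thus the flow is complete and changes $\theta$ by at most $0.01$. We have
$\Psi=\Id$ on $\{\theta\leq-0.05\}$ and $\Psi=F$ on $\{\theta\geq0.06\}$. Moreover
$\sigma\circ\Psi=\sigma+e$, where $e$ is a real valued function with
$|e|\leq\frac15$, supported in $\{|\theta|\leq0.06\}$.

Put $\Psi':=R\Psi^{-1}R^{-1}$. It is the identity on $\{\theta\leq0.45\}$ and
equals $F^{-1}$ on $\{\theta\geq0.57\}$. We have
$$
\sigma\circ\Psi^{-1}=\sigma-e\circ\Psi^{-1},\qquad
\sigma\circ(\Psi')^{-1}=\sigma+e\circ R^{-1}.
$$
The two correction terms are supported in $\{|\theta|\leq0.07\}$ and in
$\{|\theta-\frac12|\leq0.07\}$ respectively. Extend each of them $T$-periodically.
This defines functions $S,S'\colon X\to\R/\Z$ that differ by a real valued
function of absolute value at most $\frac15$. Let $P$ and $P'$ be their
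time-$1/(2\eps)$ maps. By Proposition~\ref{P:compare} it suffices to prove that
$P=FP'$.

The lift of $S$ equals $\sigma\circ\Psi^{-1}$ on $\{|\theta|<0.93\}$, and the flow
of $\sigma\circ\Psi^{-1}$ is $\Psi\phi_\sigma^t\Psi^{-1}$. Between the times $0$
and $1/(2\eps)$, the trajectory of a point $z$ under this flow stays in
$\{\theta(z)-0.02\leq\theta\leq\theta(z)+0.52\}$. The same reasoning applies to
$S'$. Hence
\begin{align*}
P&=\Psi R\Psi^{-1}&&\text{on }\{-0.9\leq\theta\leq0.4\},\\
P'&=\Psi'R(\Psi')^{-1}&&\text{on }\{-0.4\leq\theta\leq0.9\}.
\end{align*}
Both $P$ and $FP'$ commute with $T$, so we only need to compare them at points $z$
with $-\frac14\leq\theta(z)\leq\frac34$.

If $-\frac14\leq\theta(z)\leq\frac14$, then
$$
Pz=FR\Psi^{-1}z,\qquad P'z=\Psi'Rz=R\Psi^{-1}z,
$$
as required. If $\frac14\leq\theta(z)\leq\frac34$, then
$$
Pz=TPT^{-1}z=(T\Psi T^{-1})Rz,\qquad
FP'z=R(\Psi')^{-1}z=(R^2\Psi R^{-2})Rz .
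$$
The symplectomorphism $T^{-1}R^2$ preserves $\theta$ and every $H_t$, so it
commutes with $\Psi$. Hence the two expressions agree.
\end{proof}

\begin{cor}\label{C:families}
Let $M$ be closed, let $N$ be an irrational torus, and let $\sigma$ be as in
Lemma~\ref{L:dense}. Every diffeomorphism of $M\times N$ generated by a
Hamiltonian of the form $H_t(x,\sigma(y))$ is a product of three autonomous
Hamiltonian diffeomorphisms.
\end{cor}

\begin{proof}
For any homomorphism $\theta\colon N\to\R/\Z$ we have $dH_t(X_\sigma)=0$ and
$d\theta(X_{H_t})=\eps\,\partial_\sigma H_t$, where $\eps=d\theta(X_\sigma)$.
Choose $\theta$ so that $\eps$ is nonzero and small enough for
Theorem~\ref{T:symmetry} to apply.
\end{proof}

Thus the bound of Theorem~\ref{T:main} also holds for arbitrary families of
Hamiltonian isotopies of a closed manifold $M$ parametrized by the circle
coordinate $\sigma$. These include families cut off in an arbitrarily thin
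neighborhood of a level set of $\sigma$.

\subsection{The direct limit}

Fix an irrational torus $N$ and let $\mathbf G_\infty$ be the direct limit of the
groups $\Ham(M\times N^j)$ under stabilization. An autonomous diffeomorphism stays
autonomous after stabilization, so the autonomous norm is defined on
$\mathbf G_\infty$. By Theorem~\ref{T:main} its diameter is at most three. The
remaining problem is whether the added dimensions are needed.

\begin{q*}
Let $N$ be an irrational torus. Is the autonomous norm bounded on the whole of
$\Ham(M\times N)$?
\end{q*}

Our arguments do not apply to a general element of this group, because they
require a flow that commutes with the given isotopy.

\end{document}
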